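\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\ep}{\hfill $\Box$}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{{\small\bf THE EXACT CONSENSUS TIME OF MAJORITY DYNAMICS WITH MANY OPINIONS}\footnote{{\it AMS subject classifications:} Primary 60J10; secondary 60F10, 60K35, 68W15.\newline
{\it Keywords and phrases:} majority dynamics, consensus time, mean-field interaction, squared Bessel processes, large deviations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $h$-majority dynamics each of $n$ agents repeatedly adopts the most frequent opinion in a random sample of size $h$. For many opinions its consensus time has been known only up to powers of $\log n$. We determine the worst-case consensus time with $k$ opinions up to a factor $1+o(1)$, whenever $k/h^2\to\infty$ and $3\le h\le n^{1/2-\delta}$, and we show that the balanced configuration is asymptotically the slowest. The answer is the explosion time in an explicitly solvable control problem. For example, $3$-majority started from $n$ distinct opinions needs $(c_*+o(1))\sqrt{n/\log n}$ rounds, where $c_*=2\big(\int_0^\infty(1+v^6)^{-1/2}dv\big)^{3/2}\approx3.32$.
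\end{abstract}

\section{Introduction}

Becchetti et al.\ \cite{bc} began the study of the $h$-majority dynamics with many opinions, now one of the basic models of distributed consensus (see the survey \cite{bcn}). The central question is how many rounds $n$ agents holding $k$ opinions need to agree. For $h=3$ the worst-case answer has order $k\log n$ if $k\le(n/\log n)^{1/4}$, by \cite{bc} and \cite{gl}. Following \cite{be} and \cite{co}, Shimizu and Shiraga \cite{ss} showed that it is $\min(k,\sqrt n)$ up to powers of $\log n$ for all $k$ (see also \cite{da}). For $k=n$ their lower and upper bounds have the orders $\sqrt{n/\log n}$ and $\sqrt n\log^2n$. For general $h$, a lower bound of order $k/h^2$ was proved in \cite{bc}, and its tightness was posed as an open problem in \cite{dd}. Very recently, the dependence on $h$ was found up to powers of $\log n$ in \cite{dr} and \cite{dg}. To our knowledge, the order of the consensus time for $k=n$ has remained open even for $h=3$, and so has the leading constant in every regime with $k\to\infty$. Here we determine both.

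\bigskip

The model is as follows. Let $X_i(t)$ be the number of agents with opinion $i\in\{1,\dots,k\}$ after $t$ rounds, and let $\alpha_i(t)=X_i(t)/n$. In each round every agent independently samples $h$ agents, uniformly and with replacement. It adopts the most frequent opinion in its sample, breaking ties uniformly at random. Thus, given the past,
\begin{equation}
X(t+1)\sim\mathrm{Multinomial}\big(n,p(\alpha(t))\big),
\end{equation}
where $p_i(\alpha)$ is the probability that opinion $i$ wins a sample drawn from $\alpha$. The consensus time is $\tau=\min\{t:\max_iX_i(t)=n\}$. Some initial counts may be zero. A configuration is {\it balanced} if any two of the $k$ counts differ by at most one.

\bigskip

The natural scales of the problem are
\begin{equation}\label{scales}
s=\binom{h-1}{2},\quad L=\frac12\log(ns),\quad T=\sqrt{\frac n{sL}},\quad A=LT,\quad K=\frac nA=sT.
\end{equation}
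Heuristically, if time is measured in units of $T$, then the rescaled counts $x_i=X_i/A$ follow
\begin{equation}\label{sde}
dx_i=x_i(x_i-\bar x)\,dt+\sqrt{x_i/L}\;dW_i,\qquad \bar x=\sum_j\alpha_jx_j.
\end{equation}
These are squared Bessel processes of dimension zero with an added drift, and they interact only through the aggregate $\bar x$.

\bigskip

Our starting point is an idea from Shkolnikov's analysis \cite{sh} of large volatility-stabilized markets. There, many square-root diffusions interact through a single aggregate, the total capitalization. On the right time scale the aggregate becomes deterministic. Integrals against the empirical measure then evolve linearly up to a negligible martingale, and the system reduces to one time-changed squared Bessel process. The same reasoning suggests that, from a balanced start, $\bar x$ in \eqref{sde} may be frozen at its initial value $g=K/k$.

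\bigskip

The weak limit of the empirical measure does not reveal the consensus time, because consensus is triggered by one exceptional opinion. We therefore carry out the reduction at the level of large deviations. About $e^L$ opinions compete, so the noise of the luckiest one can imitate any control $v$ with $\frac12\int v^2dt<1$ in the equation
\begin{equation}\label{control}
\xi'=\xi(\xi-g)+\sqrt\xi\;v,\qquad \xi(0)=g.
\end{equation}
We will show that $\tau/T$ is asymptotic to the earliest time at which such a control can make $\xi$ explode, and that no other initial configuration is asymptotically slower. Equations \eqref{sde} and \eqref{control} serve as motivation only: the proofs deal directly with the Markov chain.

\bigskip

We work under the following condition on the parameters.

\begin{assumption}\label{ass}
The integers $h=h(n)\ge3$ and $k=k(n)\le n$ satisfy $k/h^2\to\infty$ as $n\to\infty$, and $h\le n^{1/2-\delta}$ for some fixed $\delta>0$.
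\end{assumption}

For fixed $h$ this only asks that $k\to\infty$, however slowly. To state the result, define for $g\ge0$ and $\lambda>0$
\begin{equation}\label{Phi}
\Phi(g,\lambda)=\int_0^\infty\Big(\sqrt{y^2+\frac{2\lambda}{y+g}}-y\Big)dy,\qquad
f(g)=\sup_{\lambda>0}\frac{\Phi(g,\lambda)-1}{\lambda},
\end{equation}
and set $g_n=K/k$ and $t_n=Tf(g_n)$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $n\to\infty$.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$ we have $\pp(\tau>(1+\epsilon)t_n)\to0$, uniformly over all initial configurations.
\item If the initial configuration is balanced, then $\tau/t_n\to1$ in probability and in mean. Moreover, the maximum of $\ev[\tau]$ over all initial configurations is $(1+o(1))t_n$.
\item The function $f$ is positive, continuous and decreasing on $[0,\infty)$. It satisfies $gf(g)=\log g+O(1)$ as $g\to\infty$, and $f(0)=\sqrt2\,J^{3/2}$, where
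\[
J=\int_0^\infty\frac{dv}{\sqrt{1+v^6}}=\frac{\Gamma(1/6)\Gamma(1/3)}{6\sqrt\pi}.
\]
In particular,
\[
t_n\sim\frac ks\log\frac Kk\quad\text{if }\frac kK\to0,\qquad\quad
t_n\sim2J^{3/2}\sqrt{\frac n{s\log(ns)}}\quad\text{if }\frac kK\to\infty.
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[(1)]
\item For $h=3$ and $k=\lfloor n^a\rfloor$ with $0<a<1/2$, the time from a balanced start is asymptotic to $(\frac12-a)k\log n$. For $k\gg\sqrt{n/\log n}$ it is asymptotic to $c_*\sqrt{n/\log n}$, where $c_*=2J^{3/2}$. In general, the bound $k/h^2$ of \cite{bc} gives the right order exactly when $k$ is of order $K$.
\item It was conjectured in \cite{be} that $(h+1)$-majority is stochastically faster than $h$-majority, and this was proved for two opinions in \cite{bh}. Theorem \ref{main} gives a strict asymptotic version for balanced starts and for the worst case. Indeed, since $f$ decreases, replacing $h$ by $h+1$ multiplies $t_n$ by at most $\sqrt{(h-2)/h}$. The dynamics for $h=3$ and $h=4$ coincide when $k=2$, yet the second is faster by a factor $3$ for $1\ll k\ll K$ and by a factor $\sqrt3$ for $k\gg K$. We do not prove stochastic domination.
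\item The theorem does not cover $k=O(h^2)$ or $h=n^{1/2-o(1)}$, and it does not describe the fluctuations of $\tau$. For two opinions, limit laws were obtained by Becker and Panagiotou \cite{bp}.
\item Some of our tools are known. Comparing two opinions conditionally on the rest of the sample follows \cite{dd}. The elimination of weak opinions in Proposition \ref{endgame} follows \cite{gl} and \cite{ss}. Bounds of this type for general $h$ are the subject of \cite{dr} and \cite{dg}, and we include the proof only to be self-contained. The cost in \eqref{control} is the Freidlin--Wentzell action \cite{fw}. Lemma \ref{rare} uses the change of measure and truncated second moment familiar from branching random walks \cite{shi}.
\end{enumerate}

Section 2.1 contains the estimates for the drift and the noise. Section 2.2 treats the variational problem \eqref{Phi} and proves part (c). The lower bound on $\tau$ is proved in section 2.3. The upper bound has two parts. In section 2.4 we bound the time until some count reaches a large multiple of $A$, and in section 2.5 the time from there to consensus. Section 2.6 completes the proof of parts (a) and (b).

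\section{Law of large numbers}

Throughout, $n$ is large. The letters $c,C$ denote positive constants that may depend on $\delta$ and on the parameters fixed in the argument at hand, but not on $n$ or on the initial configuration. All error terms are uniform in the configuration. By Assumption \ref{ass},
\begin{equation}\label{sizes}
\tfrac12\log n\le L\le\log n,\qquad n^{\delta/2}\le T\le\sqrt n,\qquad K=e^L/\sqrt L.
\end{equation}
We write $X_*=\max_iX_i$ and $\alpha_*=X_*/n$. The {\it leader} $I=I(t)$ is the smallest index attaining the maximum. Let $\ev_t$ be the conditional expectation given the first $t$ rounds, and put
\[
\mu_i(t)=\ev_t[X_i(t+1)],\qquad M_i(t)=\sum_{u<t}\big(X_i(u+1)-\mu_i(u)\big).
\]
For opinions with $X_i>0$ let $\rho_i=\mu_i/X_i=p_i/\alpha_i$. Extinct opinions stay extinct.

\subsection{Drift and noise}

\begin{lemma}\label{drift}
If $\alpha_i\ge\alpha_j>0$, then
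\begin{eqnarray}
&&\rho_j\le\rho_i\Big(1-\frac{\min(1,s\alpha_i)}{24}\Big(1-\frac{\alpha_j}{\alpha_i}\Big)\Big),\label{ratio}\\
&&|\rho_i-\rho_j-s(\alpha_i-\alpha_j)|\le4s^2\alpha_*(\alpha_i-\alpha_j).\label{slope}
\end{eqnarray}
\end{lemma}
{\it Proof.} 1) Let $i\ne j$, $u=\alpha_j/\alpha_i$ and $x=\alpha_i/(\alpha_i+\alpha_j)$. Let $N_l$ be the number of occurrences of opinion $l$ in one sample. Condition on all $N_l$ with $l\ne i,j$, which fixes $m=N_i+N_j$. Then $N_i\sim\mathrm{Bin}(m,x)$, and the opinions $i$ and $j$ win with probabilities $\omega(N_i)$ and $\omega(N_j)$, for one and the same non-decreasing function $\omega$. This function vanishes below $m/2$, and vanishes identically if $m=0$. If $m\ge2$ is even and $\omega(m/2)>0$, then $\omega(m/2)\le1/2$ and $\omega(m/2+1)=1$.

Hence $\omega(b)$ is a non-negative combination of the functions $1_{\{b\ge q\}}$ with $q>m/2$ and, for even $m\ge2$, of $1_{\{b>m/2\}}+\frac121_{\{b=m/2\}}$. Put $B_{m,q}(x)=\pp(\mathrm{Bin}(m,x)\ge q)$. The last function has mean $B_{m-1,m/2}(x)$, as one sees by deleting one trial at random. So, both conditionally and unconditionally,
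\begin{equation}\label{mixture}
p_i=\sum_{m/2<q\le m}c_{m,q}B_{m,q}(x),\qquad p_j=\sum_{m/2<q\le m}c_{m,q}B_{m,q}(1-x),\qquad c_{m,q}\ge0.
\end{equation}

\noindent 2) Replacing $x$ by $1-x$ multiplies $\pp(\mathrm{Bin}(m,x)=b)$ by $u^{2b-m}$. In particular, $B_{1,1}(1-x)=uB_{1,1}(x)$. For $(m,q)\ne(1,1)$ the values of $b$ with $2b-m\ge2$ carry at least a quarter of $B_{m,q}(x)$. Indeed, the only other possible value is $b=q$ with $m=2q-1$, and then the next term is at least $\frac{q-1}{q+1}\ge\frac13$ times as large. Thus $B_{m,q}(1-x)\le u(1-\frac{1-u}4)B_{m,q}(x)$, and
\[
up_i-p_j\ge\tfrac14u(1-u)(p_i-c_{1,1}x).
\]
Let $D_l$ be the probability that $l$ draws from $\alpha$ are distinct and avoid $i$ and $j$, and let $D=D_{h-2}$. Contributions to $c_{1,1}$ arise only if $m\in\{1,2\}$ and the other draws are distinct. In that case $\omega(1)=1/h$, and $\omega(2)=1$ if $m=2$. This gives
\[
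c_{1,1}x=\alpha_iD_{h-1}+(h-1)\alpha_i(\alpha_i+\alpha_j)D\le\alpha_i(1+4s\alpha_i)D,\qquad
c_{2,2}x^2\ge s\alpha_i^2D.
\]
Therefore $p_i-c_{1,1}x\ge p_i\,s\alpha_i/(1+5s\alpha_i)\ge p_i\min(1,s\alpha_i)/6$, and \eqref{ratio} follows.

\bigskip

\noindent 3) The same replacement of $x$ by $1-x$ shows that
\[
\rho_i-\rho_j=\alpha_i^{-1}\ev\big[\omega(N_i)(1-u^{N_i-N_j-1})\big].
\]
The event $\{m\le1\}$ contributes zero. The event that $m=2$ and the other draws are distinct contributes $(\binom h2-(h-1))D(\alpha_i-\alpha_j)=sD(\alpha_i-\alpha_j)$. The contribution of the remaining event $E$ is non-negative, by the conditional form of \eqref{mixture}. Since $1-u^{N_i-N_j-1}\le(1-u)\binom{N_i}2$, it is at most
\[
\frac{1-u}{\alpha_i}\ev\Big[\binom{N_i}2 1_E\Big]=\binom h2(1-D)(\alpha_i-\alpha_j)\le3s(1-D)(\alpha_i-\alpha_j).
\]
Finally, $1-D\le(2(h-2)+\binom{h-2}2)\alpha_*\le2s\alpha_*$, which proves \eqref{slope}. \ep

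\bigskip

Since $\rho_i-1=\sum_j\alpha_j(\rho_i-\rho_j)$, the lemma gives $\rho_I\ge1$, $\mu_I=\max_i\mu_i$ and
\begin{equation}\label{rho}
\Big|\rho_i-1-s\Big(\alpha_i-\sum_j\alpha_j^2\Big)\Big|\le4s^2\alpha_*\max_j|\alpha_i-\alpha_j|.
\end{equation}
Recall that $x_i=X_i/A$ and $\bar x=\sum_j\alpha_jx_j$, so that $s\alpha_i=x_i/T$ and $\sum_ix_i=K$. For a fixed $M\ge1$, let $\tau_M$ be the first time at which $X_*\ge MA$. Before $\tau_M$ we have
\begin{equation}\label{meanfield}
\frac{\mu_i}A=x_i+\frac{x_i}T\big(x_i-\bar x+O(1/T)\big),\qquad g_n\le\bar x\le M.
\end{equation}
The lower bound on $\bar x$ is the Cauchy--Schwarz inequality.

\bigskip

Next we record a standard concentration bound. A binomial variable $Y$ with mean $m$ satisfies
\begin{equation}\label{mgf}
\ev\big[e^{a(Y-m)}\big]\le e^{m(e^a-1-a)}\le e^{a^2m},\qquad |a|\le1.
\end{equation}

\begin{lemma}\label{conc}
Let $Y$ and $a$ be adapted processes such that, given the past, $Y(t+1)$ is binomial with mean $m(t)$. If $|a(t)|\le2$ and $\sum_{t<w}a(t)^2m(t)\le V$ for a constant $V$, then for all $y>0$,
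\[
\pp\Big(\max_{t\le w}\Big|\sum_{u<t}a(u)(Y(u+1)-m(u))\Big|\ge y\Big)\le2\exp\Big(-\frac14\min\Big(\frac{y^2}V,y\Big)\Big).
\]
\end{lemma}
{\it Proof.} Apply the maximal inequality to the exponential supermartingales given by \eqref{mgf}, with parameters $\pm\min(y/(2V),1/2)$. \ep

\bigskip

The next lemma says that, among $r$ opinions, some opinion has noise close to any prescribed increasing path of energy less than $\log r$. It holds regardless of how the drifts interact.

\begin{lemma}\label{rare}
For every $\eta\in(0,1/2]$ there are $c,C>0$ with the following property. Let $r\ge2$ and $w\ge1$ be integers, let $0<d(t)\le m(t)$ for $t<w$ and $B$ be deterministic, and let $\sigma_1,\dots,\sigma_r\le w$ be stopping times such that $m(t)\le\mu_i(t)\le B$ for $t<\sigma_i$. Suppose that
\[
B\le\frac{\eta n}4,\qquad Bw\ge\log r,\qquad \sum_{t<w}\frac{d(t)^2}{2m(t)}\le(1-\eta)\log r.
\]
Then, with probability at least $1-Cr^{-c}$, there is an $i\le r$ such that
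\begin{equation}\label{tube}
\max_{t\le\sigma_i}\Big|M_i(t)-\sum_{u<t}d(u)\Big|\le\eta\sqrt{Bw\log r}.
\end{equation}
\end{lemma}
{\it Proof.} 1) Fix $i\le r$. For $t<\sigma_i$ put $p=\mu_i(t)/n$ and $q=p+d(t)/n$, so that $q\le2p\le\eta/2$. Let
\[
Z_i=\prod_{t<\sigma_i}\Big(\frac qp\Big)^{X_i(t+1)}\Big(\frac{1-q}{1-p}\Big)^{n-X_i(t+1)}.
\]
Then $d\pp_i=Z_i\,d\pp$ is a probability measure under which $X_i(t+1)$ is conditionally $\mathrm{Bin}(n,q)$ for $t<\sigma_i$. With $\psi(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$, we have
\[
\log Z_i=\sum_{t<\sigma_i}n\psi(q)+\sum_{t<\sigma_i}\psi'(q)(X_i(t+1)-nq).
\]
Here $\psi(p)=\psi'(p)=0$ and $0\le\psi''\le1/(p(1-\eta/2))$ on $[p,q]$. So the first sum is at most $\frac{1-\eta}{1-\eta/2}\log r\le(1-\eta/2)\log r$. Also $0\le\psi'(q)\le2d(t)/\mu_i(t)\le2$ and $\sum_t\psi'(q)^2nq\le16\log r$.

Let $E_i$ be the event that \eqref{tube} holds and $Z_i\le r^{1-\eta/4}$. Two applications of Lemma \ref{conc} under $\pp_i$, with $V=2Bw$ and with $V=16\log r$, give $\pp_i(E_i)\ge1-4r^{-c}$.

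\bigskip

\noindent 2) For $i\ne j$ and $a,b\ge0$,
\[
\ev_t\big[e^{aX_i(t+1)+bX_j(t+1)}\big]=\big(1+p_i(e^a-1)+p_j(e^b-1)\big)^n\le\ev_t\big[e^{aX_i(t+1)}\big]\ev_t\big[e^{bX_j(t+1)}\big].
\]
Each factor of $Z_i$ is a normalized exponential of this kind, so $\ev[Z_iZ_j]\le1$. Hence $Z=\sum_{i\le r}Z_i1_{E_i}$ satisfies $\ev[Z]\ge r(1-4r^{-c})$ and $\ev[Z^2]\le r^2+r^{2-\eta/4}$. The claim follows from $\pp(Z>0)\ge\ev[Z]^2/\ev[Z^2]$. \ep

\subsection{The variational problem}

For $x\ge g$ with $x>0$, let $\theta_{g,\lambda}(x)=\sqrt{(x-g)^2+2\lambda/x}-(x-g)$. This is the positive root of
\begin{equation}\label{hj}
x(x-g)\theta+\tfrac12x\theta^2=\lambda.
\end{equation}
It decreases in $x$, and $\Phi(g,\lambda)=\int_g^\infty\theta_{g,\lambda}(x)\,dx$. We also need
\begin{equation}\label{Psi}
\Psi(g,\lambda)=\frac{\partial\Phi}{\partial\lambda}(g,\lambda)=\int_0^\infty\frac{dy}{\sqrt{y^2(y+g)^2+2\lambda(y+g)}}.
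\end{equation}
The integrands in \eqref{Phi} and \eqref{Psi} decrease in $g$ and are integrable at $g=0$. So $\Phi$ and $\Psi$ are continuous on $[0,\infty)\times(0,\infty)$. Moreover, $\Phi$ is strictly concave in $\lambda$ and tends to infinity with $\lambda$.

\bigskip

\noindent{\it Proof of Theorem \ref{main} (c).} 1) The substitution $y=(2\lambda)^{1/3}v^2$ gives $\Psi(0,\lambda)=2J(2\lambda)^{-1/3}$ and $\Phi(0,\lambda)=\frac32\lambda\Psi(0,\lambda)$. Thus $\Phi(g,\lambda)\le C\lambda^{2/3}$. It follows that $0<f(g)<\infty$ and that, for bounded $g$, the supremum in \eqref{Phi} is attained in a fixed compact subset of $(0,\infty)$. Hence $f$ is continuous and decreasing. At a maximizer $\lambda_*$,
\begin{equation}\label{foc}
\Phi(g,\lambda_*)-\lambda_*\Psi(g,\lambda_*)=1,\qquad f(g)=\Psi(g,\lambda_*).
\end{equation}
For $g=0$ this gives $\lambda_*=2/f(0)$, and then $f(0)=\sqrt2J^{3/2}$.

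\bigskip

\noindent 2) Let $g\ge2$, $m=2\lambda/g$ and $q=mg/(y+g)\le m$. The integrand $\sqrt{y^2+q}-y$ is at most $\sqrt m$, and it equals $q/(2y)+O(m^2/y^3)$. Splitting the integral at $y=\sqrt m$, we get $\Phi=\frac m2(\log(1+g/\sqrt m)+O(1))$, uniformly in $m$ and $g$. Therefore
\[
gf(g)=\sup_{m>0}\big(\log(1+g/\sqrt m)-2/m\big)+O(1)=\log g+O(1).
\]
The two formulas for $t_n$ now follow from \eqref{scales}, since $T/g_n=k/s$. \ep

\subsection{The lower bound}

\begin{prop}\label{lower}
Suppose that $g_n\to g\in[0,\infty]$ and that the initial configuration is balanced. Then $\pp(\tau\le(1-\epsilon)t_n)\to0$ for every $\epsilon>0$.
\end{prop}
{\it Proof.} 1) Let $g<\infty$, and fix $0<b<f(g)$. We show that $\pp(\tau\le bT)\to0$. Choose $\lambda$ with $\Phi(g,\lambda)>1+\lambda b$. Then choose $g_1>g$ and $M>g_1+1$ such that $\int_{g_1}^M\theta_{g,\lambda}(x)\,dx>1+\lambda b$. The function
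\[
S(x)=\int_0^x\theta_{g,\lambda}(\max(y,g_1))\,dy
\]
is increasing and concave, with a bounded derivative. By \eqref{hj}, it satisfies $x(x-g)S'+\frac12x(S')^2\le\lambda$ for all $x\ge0$.

Let $t<\tau_M$, $x=x_i(t)$ and $\theta=S'(x)$. Concavity gives $LS(x_i(t+1))-LS(x)\le\theta(X_i(t+1)-X_i(t))/T$. By \eqref{mgf} and \eqref{meanfield},
\[
\log\ev_t\big[e^{LS(x_i(t+1))-LS(x)}\big]\le\mu_i(e^{\theta/T}-1)-\frac{\theta X_i}T
\le\frac{Lx}T\Big((x-g)\theta+\frac{\theta^2}2+o(1)\Big).
\]
This is at most $CLx/T$. It is also at most $L\lambda_n/T$, for a deterministic sequence $\lambda_n\to\lambda$. Hence
\[
\ev_t\big[e^{LS(x_i(t+1))}-1\big]\le e^{L\lambda_n/T}\big(e^{LS(x)}-1\big)+CLx/T.
\]
Now test the empirical measure against $e^{LS}-1$, by setting
\[
U(t)=LK+\sum_i\big(e^{LS(x_i(t))}-1\big).
\]
The error terms add up to $CLK/T\le(e^{L\lambda_n/T}-1)LK$. So $e^{-L\lambda_nt/T}U(t)$, stopped at $\tau_M$, is a supermartingale.

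Initially $x_i\le g_1$ for all $i$, and $e^{LS(x)}-1\le CLx\,e^{LS(x)}$. Thus $U(0)\le CLKe^{LS(g_1)}$, whereas $U(\tau_M)\ge e^{LS(M)}$. Since $\tau\ge\tau_M$, the maximal inequality and \eqref{sizes} give
\[
\pp(\tau\le bT)\le\exp\big(L(1+\lambda b-S(M)+S(g_1)+o(1))\big)\longrightarrow0.
\]

\noindent 2) Let $g=\infty$, so that $t_n\sim(k/s)\log g_n$. Fix $\eta\in(0,1/4)$. Let $Y(t)=\max_i|X_i(t)-n/k|$, and let $\sigma\le\tau$ be the first time at which $Y\ge\eta n/k=\eta g_nA$. Before $\sigma$,
\[
0\le\sum_j\alpha_j^2-\frac1k=\sum_j\Big(\alpha_j-\frac1k\Big)^2\le\frac{\eta Y}n.
\]
As $s/k\to0$, inequality \eqref{rho} gives $|\mu_i-X_i|\le(1+3\eta)(s/k)Y$ and $\mu_i\le2n/k$ before $\sigma$.

Put $w=\lfloor(1-4\eta)(k/s)\log g_n\rfloor$. We apply Lemma \ref{conc} with $V=2(n/s)\log g_n=2(A^2/L)\log g_n$ and take a union bound. With probability tending to one, $|M_i(t)|\le A\log g_n$ for all $i$ and all $t\le w\wedge\sigma$. On this event the discrete Gronwall inequality gives
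\[
Y(w\wedge\sigma)\le(1+A\log g_n)\,e^{(1+3\eta)sw/k}\le2Ag_n^{1-\eta}\log g_n<\eta g_nA,
\]
so that $\tau\ge\sigma>w$. Since $\eta$ is arbitrary, the proof is complete. \ep

\subsection{Emergence of a large opinion}

From now on the initial configuration is arbitrary. We first show that many opinions quickly reach a size of order $A$, even if all of them start as singletons.

\begin{lemma}\label{entrance}
For all $M\ge1$ and $\epsilon,\eta\in(0,1)$ there is a $g_0>0$ with the following property. Let $w=\lceil\epsilon T\rceil$. With probability tending to one, either $\tau_M\le w$, or at least $e^{(1-\eta)L}$ opinions satisfy $x_i(w)\ge g_0$.
\end{lemma}
{\it Proof.} 1) Put $a=\eta L/(16\sqrt{2MA})$, so that $a^2=cL/T\to0$. We test the empirical measure against $\phi(x)=xe^{a\sqrt x}$. This function is increasing and convex, with
\[
\phi'(x)\le e^{2a\sqrt x},\qquad \phi''(x)\ge\tfrac14a^2e^{a\sqrt x}.
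\]
In particular, the squared Bessel generator satisfies $\frac x2\phi''\ge\frac{a^2}8\phi$. Let $U(t)=\sum_i\phi(X_i(t))$, and note that $U(0)\ge n$.

Let $t<\tau_M$ and $X_i(t)>0$, and write $X=X_i(t+1)$, $\mu=\mu_i(t)$. By \eqref{meanfield}, $1/2\le\mu\le2MA$. By \eqref{mgf}, the centered variable $\zeta=(X-\mu)/\sqrt\mu$ satisfies $\ev_t[e^{|\zeta|/2}]\le3$. Its variance is at least $1/2$, so H\"older's inequality gives $\ev_t[\zeta_+^2]\ge\frac14\ev_t[|\zeta|]^2\ge c$. From
\[
\phi(X)\ge\phi(\mu)+\phi'(\mu)(X-\mu)+\tfrac18a^2e^{a\sqrt\mu}(X-\mu)_+^2
\]
we obtain $\ev_t[\phi(X)]\ge(1+ca^2)\phi(\mu)$. Furthermore,
\[
\sum_i\big(\phi(\mu_i)-\phi(X_i)\big)\ge n\sum_i\alpha_i\phi'(X_i)(\rho_i-1)\ge0,
\]
because $\phi'(X_i)$ and $\rho_i$ are ordered in the same way and $\sum_i\alpha_i\rho_i=1$. Thus $\ev_t[U(t+1)]\ge(1+ca^2)U(t)$.

\bigskip

\noindent 2) We have $(\phi(X)-\phi(\mu))^2\le\mu\zeta^2e^{4a\sqrt\mu+2a|\zeta|}$ and $e^{4a\sqrt\mu}\le e^{\eta L/4}\le n^{1/4}$. So the conditional variance of $\phi(X)$ is at most $C\mu n^{1/4}$. Increasing functions of two distinct multinomial coordinates are negatively correlated, since one coordinate decreases stochastically in the value of the other. Hence the conditional variance of $U(t+1)$ is at most $Cn^{5/4}$, and
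\[
\sum_{t<w\wedge\tau_M}(1+ca^2)^{-t-1}\big(U(t+1)-\ev_t[U(t+1)]\big)
\]
has second moment at most $Cwn^{5/4}=o(n^2)$. By step 1, there is a constant $c_1>0$ such that, with probability tending to one, either $\tau_M\le w$ or
\[
U(w)\ge(1+ca^2)^w\,n/2\ge ne^{c_1L}.
\]
Suppose that this inequality holds and that $\tau_M>w$. For small $g_0$, the opinions with $x_i(w)<g_0$ contribute at most $ne^{a\sqrt{g_0A}}\le ne^{c_1L/2}$ to $U(w)$. The others therefore contribute at least $n$ in total, and at most $MAe^{\eta L/16}$ each. By \eqref{sizes}, there are at least $e^{(1-\eta)L}$ of them. \ep

\bigskip

For a general initial configuration the aggregate $\bar x$ need not stay constant. In the next proof we bound it by an increasing reference level and measure the exceptional opinion from that level.

\begin{prop}\label{critical}
Suppose that $g_n\to g<\infty$. Then $\pp(\tau_M>(f(g)+3\epsilon)T)\to0$ for all $M\ge1$ and $\epsilon\in(0,1)$, uniformly over the initial configurations.
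\end{prop}
{\it Proof.} 1) By strict concavity, $\Phi-\lambda\Psi$ is strictly increasing in $\lambda$. Take $\lambda$ slightly below the value $\lambda_*$ in \eqref{foc}. Then there is an $\eta\in(0,1/4)$ such that, for all $g_0\ge0$ close enough to $g$,
\begin{equation}\label{slack}
\Psi(g_0,\lambda)\le f(g)+\epsilon,\qquad \Phi(g_0,\lambda)-\lambda\Psi(g_0,\lambda)\le1-4\eta.
\end{equation}
Put $r=\lceil e^{(1-\eta)L}\rceil$, so that $r=o(K)$.

If $g>0$, choose such a $g_0$ in $(0,g)$. The opinions with $x_i(0)<g_0$ are held by at most $ng_0/g_n$ agents. Unless $\tau_M=0$, at least $(1-g_0/g_n)K/M\ge r$ opinions therefore satisfy $x_i(0)\ge g_0$. If $g=0$, choose $g_0>0$ small enough for both \eqref{slack} and Lemma \ref{entrance}, and restart the chain at time $\lceil\epsilon T\rceil$. In both cases, after relabelling, we may assume
\[
M>x_1(0)\ge x_2(0)\ge\dots\ge x_k(0),\qquad x_r(0)\ge g_0>0.
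\]
It remains to show that $\tau_M\le(f(g)+\epsilon)T+1$ with probability tending to one.

\bigskip

\noindent 2) Let $\theta=\theta_{g_0,\lambda}$, and let $\xi$ solve
\[
\xi'=\xi(\xi-g_0)+\xi\theta(\xi)=\sqrt{\xi^2(\xi-g_0)^2+2\lambda\xi},\qquad\xi(0)=g_0.
\]
By \eqref{Psi}, $\xi$ explodes at time $\Psi(g_0,\lambda)$. Put $b=\xi\theta(\xi)$. Equation \eqref{hj} gives $b^2/(2\xi)=\theta(\xi)\xi'-\lambda$, and so
\begin{equation}\label{energy}
\int_0^{\Psi(g_0,\lambda)}\frac{b(u)^2}{2\xi(u)}\,du=\Phi(g_0,\lambda)-\lambda\Psi(g_0,\lambda)\le1-4\eta.
\end{equation}
Let $u_1<\Psi(g_0,\lambda)$ be the time at which $\xi=g_0+M+1$, and let $w=\lceil u_1T\rceil$. We will show that $\pp(\tau_M\le w)\to1$.

\bigskip

\noindent 3) Define the reference level by
\[
y(0)=x_r(0),\qquad y(t+1)=y(t)+\frac1T\,y(t)\big(y(t)-\bar x(t)\big)_+.
\]
It is non-decreasing, so $y\ge g_0$. Let $\sigma$ be the minimum of $w$, $\tau_M$ and the first time at which $y\ge M+1$. We claim that
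\begin{equation}\label{aggregate}
\max_{t<\sigma}\,(\bar x(t)-y(t))_+\longrightarrow0\quad\text{in probability.}
\end{equation}
To see this, let $\Theta(t)=K^{-1}\sum_{j>r}(x_j(t)-y(t))_+^2$, so that $\Theta(0)=0$. For $t<\sigma$, \eqref{meanfield} gives
\[
\frac{\mu_j}A-y(t+1)\le(x_j-y)\Big(1+\frac{x_j+y-\bar x}T\Big)+\frac{Cx_j}{T^2}.
\]
The square of the positive part of the left-hand side is thus at most $(1+C/T)(x_j-y)_+^2+Cx_j/T^3$. The conditional variance of $x_j(t+1)$ is at most $2x_j/A$, and $z\mapsto z_+^2$ has second derivative at most $2$. Summing over $j$, we find
\[
\ev_t[\Theta(t+1)]\le(1+C/T)\Theta(t)+C/A.
\]
Hence $(1+C/T)^{-t}\Theta(t)+C(w-t)/A$, stopped at $\sigma$, is a non-negative supermartingale with initial value $O(1/L)$. So $\max_{t\le\sigma}\Theta(t)\to0$ in probability. Since $K^{-1}\sum_jx_j^2=\bar x\le M$, the Cauchy--Schwarz inequality gives, for $t<\sigma$,
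\[
\bar x-y=\frac1K\sum_jx_j(x_j-y)\le\frac{rM^2}K+\sqrt{M\Theta}.
\]
This proves \eqref{aggregate}.

\bigskip

\noindent 4) Fix a small $\zeta\in(0,\eta)$. The constants $C$ below do not depend on $\zeta$. We apply Lemma \ref{rare} with $\zeta$ in place of $\eta$ and with
\[
d(t)=Lb(t/T),\qquad m(t)=(1-\eta)A\xi(t/T),\qquad B=2MA.
\]
For $\sigma_i$ we take the minimum of $\sigma$ and the first time at which $\mu_i(t)<m(t)$. By \eqref{energy},
\[
\sum_{t<w}\frac{d(t)^2}{2m(t)}\le\Big(\frac{1-4\eta}{1-\eta}+o(1)\Big)L\le(1-\zeta)\log r.
\]
The other hypotheses hold for large $n$, and $\sqrt{Bw\log r}\le CA$. So, with probability tending to one, the maximum in \eqref{aggregate} is at most $\zeta$ and there is an $i\le r$ for which
\[
R(t)=\frac1A\Big(M_i(t)-\sum_{u<t}d(u)\Big)\quad\text{satisfies}\quad|R(t)|\le C\zeta,\quad t\le\sigma_i.
\]
The rest of the argument is deterministic on this event.

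\bigskip

\noindent 5) Let $z=x_i-y$ and $t<\sigma_i$. We have
\[
x_i(x_i-\bar x)-y(y-\bar x)_+=z(z+2y-\bar x)-y(\bar x-y)_+,\qquad g_0-\zeta\le2y-\bar x\le2M+2.
\]
With the locally Lipschitz function $q(z)=z(z+g_0)-(2M+2)\max(-z,0)$, equation \eqref{meanfield} therefore yields
\[
(z-R)(t+1)-(z-R)(t)\ge\frac1T\big(q(z(t))+b(t/T)-C\zeta\big).
\]
On the other hand, $\hat z(t)=\xi(t/T)-g_0\ge0$ has increments $T^{-1}(q(\hat z(t))+b(t/T))+O(T^{-2})$. So $D=\hat z-z+R$ satisfies $D(0)\le0$ and $D(t+1)\le D(t)+C(|D(t)|+\zeta)/T$. This implies $D(t+1)_+\le(1+C/T)D(t)_++C\zeta/T$, and hence
\begin{equation}\label{above}
x_i(t)\ge y(t)+\xi(t/T)-g_0-C\zeta,\qquad t\le\sigma_i.
\end{equation}

Choose $\zeta$ so that $C\zeta\le\min(1,\eta g_0)/2$ in \eqref{above}. Suppose that $\tau_M>\sigma_i$, and put $t=\sigma_i$. Then $x_i(t)<M$, so \eqref{above} gives $y(t)<M+1$ and $t<w$. It also gives $x_i(t)\ge(1-\eta/2)\xi(t/T)$, so $\mu_i(t)\ge m(t)$ by \eqref{meanfield}. This contradicts the definition of $\sigma_i$. Hence $\tau_M\le\sigma_i\le w$. \ep

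\subsection{From a large opinion to consensus}

Far above the scale $A$, the leader can be held back only by many rivals of nearly the same size. The next proposition bounds the duration of such a tie with the sharp constant.

\begin{prop}\label{stall}
For every $\epsilon\in(0,1/10)$ there are $c,C,G_0,\kappa_0>0$ with the following property. Suppose that $H=X_*(0)$ satisfies $G:=H/A\ge G_0$ and $\kappa:=sH/n\le\kappa_0$. Then, with probability at least $1-C(H/n)^c$, the process $X_*$ reaches $H/\epsilon$ within $(1+\epsilon)T(\log G)/G$ rounds.
\end{prop}
{\it Proof.} 1) We take $G_0$ large and $\kappa_0$ small in terms of $\epsilon$. Put
\[
\beta=\frac\epsilon{20},\qquad \ell=\log\frac nH,\qquad r=\Big\lfloor\frac{\epsilon n}{4H}\Big\rfloor,\qquad w=\Big\lfloor\frac{(1+\epsilon)\log G}\kappa\Big\rfloor.
\]
Note that $\kappa=G/T$, $\kappa H=G^2L$, $\log(1/\kappa_0)\le\ell\le L$ and $\ell/2\le\log r\le\ell$. Let $\sigma$ be the minimum of $w$ and the exit time of $X_*$ from $[(1-\beta)H,H/\epsilon)$. Before $\sigma$, \eqref{slope} gives
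\begin{equation}\label{linear}
|\rho_i-\rho_j-s(\alpha_i-\alpha_j)|\le\beta s|\alpha_i-\alpha_j|,\qquad|\rho_i-1|\le2\kappa/\epsilon,\qquad\mu_i\le2H/\epsilon.
\end{equation}
Let $N(t)=\sum_{u<t}(X_{I(u)}(u+1)-\mu_{I(u)}(u))$. Let $E$ be the event that $|N|$ and all $|M_j|$ stay below $\beta H/4$ up to time $\sigma$. Since $H/w\ge G^2L/(2\log G)$, Lemma \ref{conc} and a union bound give $\pp(E)\ge1-1/n$. On $E$,
\begin{equation}\label{leader}
X_*(t)\ge H-\frac{\beta H}4+\sum_{u<t}\big(\rho_{I(u)}(u)-1\big)X_*(u),\qquad t\le\sigma.
\end{equation}
In particular, $X_*$ does not exit downwards. So it suffices to bound the probability of the event $E'$ on which $E$ holds and $X_*<H/\epsilon$ throughout $[0,w]$. On $E'$ we have $\sigma=w$.

Let $\Delta_j=X_*-X_j$ and $N_j=N-M_j$. From $\mu_I-\mu_j=\rho_I\Delta_j+X_j(\rho_I-\rho_j)$ and \eqref{linear} we get
\begin{equation}\label{gap}
\Delta_j(t+1)\ge\big(1+(1-\beta)s\alpha_j(t)\big)\Delta_j(t)+N_j(t+1)-N_j(t),\qquad t<\sigma.
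\end{equation}
Call $j$ {\it defeated} from the first time at which $\Delta_j\ge2\beta H$. On $E'$, a defeated opinion keeps $\Delta_j\ge\beta H$ until time $w$, by \eqref{gap}. For an undefeated opinion the factor in \eqref{gap} is at least $1+\kappa'$, where $\kappa'=(1-4\beta)\kappa$.

\bigskip

\noindent 2) Label the opinions in decreasing order of initial size. Let ${\mathcal J}=\{j>r:X_j(0)\ge H/2\}$, so that $|{\mathcal J}|\le Cr$. The other opinions $j>r$ are defeated at time $0$. If ${\mathcal J}$ is empty, we go directly to step 4. Otherwise put
\[
w_0=\Big\lfloor\frac{\epsilon^2}{40\kappa}\Big\rfloor,\qquad y=\sqrt{H\ell w_0},\qquad d=\frac y{3w_0}.
\]
By \eqref{linear}, the drift moves each count by at most $H/20$ up to time $w_0\wedge\sigma$. So on $E'$ we have $\mu_i(t)\ge H/4$ for all $t\le w_0$ and all $i\in\{1,\dots,r\}\cup{\mathcal J}$.

Apply Lemma \ref{rare} with horizon $w_0$, $d(t)=d$, $m(t)=H/4$, $B=2H/\epsilon$ and $\eta=\sqrt\epsilon/150$. For $\sigma_i$ take the minimum of $w_0$, $\sigma$ and the first time at which $\mu_i<H/4$. The energy is $2\ell/9\le\frac12\log r$. Hence on $E'$, outside an event of probability $Ce^{-c\ell}$, there is an $i\le r$ with
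\[
|M_i(t)-td|\le y/100,\qquad t\le w_0.
\]

Call $j\in{\mathcal J}$ {\it good} if $|M_j(t)|\le y/100$ for $t\le w_0\wedge\sigma$ and
\[
\Big|\sum_{w_0\le u<t}(1+\kappa')^{w_0-u-1}\big(N_j(u+1)-N_j(u)\big)\Big|\le\frac y{20},\qquad t\le\sigma.
\]
Lemma \ref{conc} applies to $M_j$, and separately to the two parts of this sum, with $V=CH/\kappa\le Cy^2/\ell$. As $y\ge\ell$, each $j\in{\mathcal J}$ is good with probability at least $1-Ce^{-c\ell}$. By Markov's inequality, outside an event of probability $Ce^{-c\ell}$, all but at most $r$ elements of ${\mathcal J}$ are good. We now show that $E'$ cannot occur outside these two exceptional events.

\bigskip

\noindent 3) Let $j$ be good, let $i$ be as in step 2, and put $Z=X_i-X_j$. For $t<w_0$, \eqref{linear} gives
\[
|\mu_i-\mu_j-Z|=|(\rho_j-1)Z+X_i(\rho_i-\rho_j)|\le4\kappa|Z|/\epsilon\le|Z|/(2w_0).
\]
The sequence $\tilde Z(t)=Z(t)-M_i(t)+td+M_j(t)$ is within $y/50$ of $Z(t)$. It satisfies $\tilde Z(0)\ge0$ and
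\[
\tilde Z(t+1)\ge\tilde Z(t)-\frac{|\tilde Z(t)|}{2w_0}+\frac y{4w_0}.
\]
So $\tilde Z$ stays non-negative and $\tilde Z(w_0)\ge y/8$. Thus $\Delta_j(w_0)\ge Z(w_0)\ge y/10$. By \eqref{gap}, as long as $j$ is undefeated,
\[
\Delta_j(t)\ge(1+\kappa')^{t-w_0}\,y/20,\qquad t\ge w_0.
\]
Next, $L/\ell\le3\log G$. This is clear if $\log G>L/3$, and otherwise $\ell=\log K-\log G\ge L/2$. Hence $20H/y\le CG\sqrt{L/\ell}\le G^{1+\beta}$. Every good opinion is therefore defeated by time
\[
w_0+\Big\lceil\frac{(1+\beta)\log G}{\log(1+\kappa')}\Big\rceil\le\Big(1+\frac\epsilon2\Big)\frac{\log G}\kappa.
\]

\noindent 4) From time $(1+\epsilon/2)\kappa^{-1}\log G$ until time $w$, at most $2r$ opinions are undefeated. They are held by at most $2rH/\epsilon\le n/2$ agents. So in these rounds
\[
\rho_I-1=\sum_j\alpha_j(\rho_I-\rho_j)\ge\tfrac12(1-\beta)\beta\kappa.
\]
Now \eqref{leader} gives $X_*(w)\ge cH\log G>H/\epsilon$ for large $G_0$, which contradicts the definition of $E'$. \ep

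\bigskip

For the last phase a rough bound suffices.

\begin{prop}\label{endgame}
For every $\kappa_0\in(0,1)$ there is a $C$ such that $\pp(\tau>C\log n)\to0$, uniformly over the initial configurations with $s\alpha_*(0)\ge\kappa_0$.
\end{prop}
{\it Proof.} 1) We consider only the first $\log^2n$ rounds. Call a round {\it regular} if $|X_i(t+1)-\mu_i(t)|\le\sqrt{\mu_I(t)}\log n$ for all $i$. We have $\mu_I\ge X_*$ and $X_*(0)\ge\kappa_0n^{2\delta}$. By induction, as long as all rounds are regular, $X_*\ge X_*(0)/2$ and the permitted errors are at most $n^{-\delta/2}\mu_I$. By Lemma \ref{conc}, all rounds are regular with probability tending to one. We kill the chain at the first irregular round, and set all functions of a killed chain to zero.

Call $j$ {\it weak} if $X_j\le X_*/2$, and let $c_0=\kappa_0/96$. By \eqref{ratio}, a weak opinion satisfies
\begin{equation}\label{weak}
\mu_j/\mu_I\le(1-c_0)X_j/X_*,
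\end{equation}
so it remains weak.

\bigskip

\noindent 2) Fix $i\ne j$, and in this step kill the chain also when one of these two opinions is weak. Put
\[
Q=\sqrt{X_*}\log(X_i/X_j),\qquad \tilde Q=\sqrt{\mu_I}\log(\mu_i/\mu_j).
\]
By \eqref{ratio} and the inequality $\log(1/u)\le2(1-u)$ on $[1/2,1]$, we have $|\tilde Q|\ge(1+c_0/2)|Q|$. If $\min(\mu_i,\mu_j)<\mu_I/4$, the chain is killed in the next round. Otherwise, if it survives,
\[
Q(t+1)=(1+o(1))\big(\tilde Q+\zeta+o(1)\big),\qquad
\zeta=\sqrt{\mu_I}\Big(\frac{X_i(t+1)}{\mu_i}-\frac{X_j(t+1)}{\mu_j}\Big).
\]
Given the past, $\zeta$ is centered and has variance $\mu_I/\mu_i+\mu_I/\mu_j\in[2,8]$. By \eqref{mgf}, $\ev_t[|\zeta|^5]\le C$.

Let $v(y)=1/(1+y^2)$, and write $u=y^2/(1+y^2)$. Then $v''(y)\le(10u-2)v(y)$ and $|v'''(y+z)|\le C(1+z^2)v(y)$. For $b\in(0,1)$ and $y=b\tilde Q$, Taylor's formula gives
\[
\ev_t[v(y+b\zeta)]\le(1-2b^2+40b^2u+Cb^3)\,v(y).
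\]
Also $v(y)\le(1-c_1u)v(bQ)$, where $c_1=1-(1+c_0/2)^{-2}$. For a small fixed $b$ it follows that
\[
\ev_t[v(bQ(t+1))]\le(1-b^2/2)\,v(bQ(t)).
\]
Before killing, $v(bQ)\ge1/(n+1)$. So the chain survives $C\log n$ rounds with probability at most $n^{-3}$. By a union bound over pairs, with probability tending to one, all opinions but one are weak after $C\log n$ rounds.

\bigskip

\noindent 3) From then on the leader does not change. By \eqref{weak}, the ratio $Y=(n-X_*)/X_*$ satisfies $\ev_t[Y(t+1)]\le(1-c_0/2)Y(t)$. Since $1/n\le Y\le n$ before consensus, Markov's inequality shows that $C\log n$ further rounds suffice. \ep

\subsection{Completion of the proof}

{\it Proof of Theorem \ref{main} (a) and (b).} 1) Fix $\epsilon\in(0,1/10)$, and take $G_0\ge1/\epsilon$ and $\kappa_0$ from Proposition \ref{stall}. We claim that if $G\ge G_0$ and $X_*(0)\ge GA$, then
\begin{equation}\label{finish}
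\pp\Big(\tau>(1+4\epsilon)\,T\,\frac{\log G}G+C\log n\Big)\le\epsilon.
\end{equation}
Apply Proposition \ref{stall} repeatedly, restarting whenever $X_*$ has grown by the factor $1/\epsilon$, until $s\alpha_*>\kappa_0$. The starting values $H$ of these stages grow at least geometrically and are at most $\kappa_0n$. So the conditional failure probabilities add up to at most $C\kappa_0^c/(1-\epsilon^c)$. This is below $\epsilon/2$ after decreasing $\kappa_0$.

The function $(\log x)/x$ decreases for $x\ge e$, and $\log(G\epsilon^{-m})\le(m+1)\log G$. If all stages succeed, their total duration is thus at most
\[
(1+\epsilon)\,T\,\frac{\log G}G\sum_{m\ge0}(m+1)\epsilon^m\le(1+4\epsilon)\,T\,\frac{\log G}G.
\]
Proposition \ref{endgame} now gives \eqref{finish}.

\bigskip

\noindent 2) We have $\log n=o(t_n)$. Indeed, part (c) gives $f(g)\ge c\log(2+g)/(1+g)$. If $g_n\le\sqrt T$, then $t_n\ge c\sqrt T$. Otherwise $t_n\ge c(k/s)\log T$. In both cases the claim follows from \eqref{sizes} and Assumption \ref{ass}.

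It suffices to prove (a) for an arbitrary sequence of initial configurations, along a subsequence on which $g_n\to g\in[0,\infty]$. If $g=\infty$, we use $X_*(0)\ge n/k=g_nA$ and apply \eqref{finish} with $G=g_n$. Since $T(\log g_n)/g_n\sim t_n$ and $\epsilon$ is arbitrary, (a) follows.

If $g<\infty$, choose $M\ge G_0$ with $2(\log M)/M\le\epsilon$. We combine Proposition \ref{critical} with \eqref{finish}, applied at time $\tau_M$ with $G=M$. This gives
\[
\limsup_{n\to\infty}\pp\big(\tau>(f(g)+5\epsilon)T\big)\le\epsilon.
\]
Since $f$ is positive and continuous, (a) follows in this case too.

\bigskip

\noindent 3) For balanced configurations, part (a) and Proposition \ref{lower}, applied along subsequences, give $\tau/t_n\to1$ in probability. By (a) and the Markov property, $\pp(\tau>m\lceil2t_n\rceil)\le2^{-m}$ for large $n$, all integers $m\ge1$ and all initial configurations. Hence $\tau/t_n$ is uniformly integrable, and both statements about expectations follow. \ep

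\end{document}
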